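\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem*{hypothesis}{Hypothesis}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Rnd}{\mathrm{Rnd}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\arev}{\alpha_{\mathrm{rev}}}

\title{Hierarchical Clustering: a Conditionally Optimal\\ Revenue Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The revenue problem of Moseley and Wang asks for a tree $T$ with leaf set $[n]$
that maximizes $\sum_{i<j} w_{ij}(n-|T_{ij}|)$, where $|T_{ij}|$ counts the
leaves below the least common ancestor of $i$ and $j$. Alon, Azar and Vainstein
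gave a $0.585$ approximation, and the best possible ratio is unknown.
Raghavendra's theorem answers such questions for constraint satisfaction
problems, but not for goal functions that depend on the sizes of the clusters.

We prove an analogue of that theorem for such goal functions, under a new
hypothesis: that the Rich 2-to-1 Games Conjecture, which is equivalent to the
Unique Games Conjecture, remains true on mild spectral expanders. We define a
constant $\arev$ by a Gaussian variational problem. A polynomial time algorithm
achieves the ratio $\arev-\varepsilon$ unconditionally, and the hypothesis makes
$\arev+\varepsilon$ NP-hard. We also show that $\arev<0.83$. The same theorem
identifies the approximation thresholds of dissimilarity hierarchical
clustering, \textsc{Max-Uncut Bisection} and \textsc{Max Bisection}.
\end{abstract}

\section{Introduction}

A Hierarchical Clustering (HC) tree describes a data set at all resolutions at
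once. It is a rooted binary tree whose leaves are the data points, and each of
its nodes stands for the cluster of leaves below it. Dasgupta \cite{Das} turned
the construction of such trees into an optimization problem. Moseley and Wang
\cite{MW} introduced its maximization form. Given similarities $w_{ij}\ge0$
between $n$ points, the \emph{revenue problem} is
\[
\max_T R(T)=\max_T\sum_{i<j}w_{ij}\,(n-|T_{ij}|),
\]
where $T_{ij}$ is the smallest cluster of $T$ containing $i$ and $j$.

The approximation ratio has risen from $1/3$ \cite{MW} to $0.3364$ \cite{CCN},
$0.4246$ \cite{Ahm} and $0.585$ \cite{AAV}. The last two results use
\textsc{Max-Uncut Bisection} (MUB) as a subroutine. We ask where this sequence
has to end, both for revenue and for MUB. Our answer is conditional, so we first
state the assumption.

A \emph{2-to-1 game} is a distribution over edges $(u,v,p)$, where
$u\in\mathcal U$, $v\in\mathcal V$, and $p:[2L]\to[L]$ is a 2-to-1 map. Its
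\emph{value} is the maximum of $\Pr[p(\lambda(u))=\lambda(v)]$ over assignments
$\lambda$ of labels from $[2L]$ to $\mathcal U$ and from $[L]$ to $\mathcal V$.
The game is \emph{rich} if, for every $u$, the fibers of a random edge at $u$
form a uniformly random perfect matching of $[2L]$. Its \emph{spectral gap} is
that of the walk $u\to v\to u'$ along two random edges.

\begin{hypothesis}[Rich 2-to-1 games on expanders]
For arbitrarily small $\delta>0$ there is an $L$ for which the following is
NP-hard: given a rich 2-to-1 game with spectral gap at least $\delta^{1/10}$,
distinguish value at least $1-\delta$ from value at most $\delta$.
\end{hypothesis}

Without the spectral gap this is the Rich 2-to-1 Games Conjecture of Braverman,
Khot and Minzer \cite{BKM}. They proved it equivalent to the Unique Games
Conjecture, a proof of which has recently been announced \cite{OAI1}. A gap of
order $\delta$ comes for free, by mixing in random edges. The hypothesis asks
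for $\delta^{1/10}$ instead.\\

\noindent\textbf{Our contributions.} We define a class of \emph{cardinality goal
functions}. It contains revenue, the dissimilarity goal function
$\sum w_{ij}|T_{ij}|$ of \cite{CKMM}, MUB and \textsc{Max Bisection}. To each
member we attach a constant $\alpha$, the worst-case ratio of Gaussian rounding.
\begin{itemize}
\item Our main result is a reduction that turns any system of local
distributions into hard instances, with arbitrarily small loss in both the edge
statistics and the cluster sizes (Theorem \ref{thm:transfer}). Under the
hypothesis, it follows that approximating any cardinality goal function within
$\alpha+\varepsilon$ is NP-hard (Corollary \ref{cor:hard}).
\item This bound is tight: the ratio $\alpha-\varepsilon$ is achieved in
polynomial time (Theorem \ref{thm:alg}).
\item For revenue the threshold is below $0.83$ (Theorem \ref{thm:rev}).
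\end{itemize}

\begin{remark}
These results fall short of a full solution in two ways. First, the hypothesis
is new and unproved. It implies hardness of small-set expansion
(Corollary \ref{cor:sse}), and we cannot derive it from the Small-Set Expansion
Hypothesis of \cite{RS10}. Second, we characterize the threshold but do not
evaluate it. In particular, we claim no unconditional numerical improvement on
$0.585$.
\end{remark}

\noindent\textbf{Techniques.} The usual reduction places one long code at each
vertex of a game. This fails for revenue, since a tree can separate whole long
codes from one another along sparse cuts of the game. Each cluster must instead
be forced to occupy the same fraction of almost every long code. Unique games
cannot supply the mixing needed for this, because they are easy on spectral
expanders \cite{AKK}.

We use richness to carry a long code query along a lengthy random walk in the
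game. Each step uses only edges whose projection is compatible with the query.
No noise is added along the way, so the intended answer survives. Typically only
an exponentially small fraction of the edges is compatible with a query. We show
that the walk nevertheless mixes like the unrestricted one, and that influential
coordinates can still be decoded.\\

\noindent\textbf{Related work.} Ahmadian et al.\ \cite{Ahm} showed that revenue
is APX-hard under the Small-Set Expansion Hypothesis. Vainstein et al.\
\cite{Vai} showed that HC trees can be replaced by sketches of constant size,
and obtained approximation schemes for dense instances. Lemma \ref{lem:examples}
is a version of their sketches.

Raghavendra \cite{Rag} determined the threshold of every constraint satisfaction
problem under the Unique Games Conjecture. Raghavendra and Tan \cite{RT}
constructed dictatorship tests for problems with cardinality constraints, but
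these tests were not known to give matching hardness. Ghoshal and Lee \cite{GL}
lifted integrality gaps for such problems to hardness under the Small-Set
Expansion Hypothesis, with a loss that depends on the bias and the arity.
Austrin and Stankovi\'c \cite{AS} obtained Unique Games hardness for particular
problems of this kind. Constant-factor NP-hardness of uniform sparsest cut was
announced in \cite{OAI2}.

Pulling long codes back along rich projections is due to \cite{BKM}, and was
developed in \cite{BKLM}. The multiplicity argument in Lemma \ref{lem:sample} is
the standard one for quasirandom groups \cite{Gow}. Our algorithm combines two
known methods: conditioning \cite{BRS,RT} and generic rounding \cite{RS09}.

\section{Notation and Preliminaries}

We write $\Delta_q$ for the set of distributions on $[q]$. The symbol
$\|\cdot\|$ denotes total variation distance for distributions, operator norm
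for matrices, and $L^2$ norm for functions.

\begin{definition}
A \emph{weighted graph} is a finite vertex set with a distribution on vertices
and a distribution on ordered pairs of vertices (edges). It is an
\emph{instance} if the vertex distribution is uniform and there are no loops. A
\emph{labeling} by $q$ labels is a map $F$ from the vertices to $\Delta_q$. It
is \emph{integral} if its values are point masses. Its \emph{profile} is the
pair
\[
(\pi,\nu)=\big(\E_{(x,y)}\,F(x)\otimes F(y),\ \E_x\,F(x)\big).
\]
The distance between two profiles is $\|\pi-\pi'\|+\|\nu-\nu'\|$.
\end{definition}

We regard an input of any of our four problems as an instance by normalizing its
weights and orienting its edges arbitrarily.

\begin{observation}\label{obs:blow}
Fix $k$ and $\varepsilon$. From a weighted graph $H$ one can build in polynomial
time an instance $G$ of even order with the following property. Every labeling
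of $H$ by at most $k$ labels has profile within $\varepsilon$ of that of an
integral labeling of $G$, and conversely.
\end{observation}

Indeed, suppose $H$ has $N$ vertices, with probabilities $m(x)$. Replace $x$ by
$2\lceil K^2Nm(x)\rceil+2K$ copies. Spread each edge uniformly over the pairs of
distinct copies of its endpoints. Identifying $F(x)$ with the proportions of the
labels among the copies of $x$ causes an error of $O(k/K)$.

\begin{definition}
A \emph{cardinality goal function} is a sequence $\Phi_1,\Phi_2,\dots$, where
$\Phi_s$ is a real function of profiles on $q_s$ labels. For an instance $G$,
$OPT(G)$ is the supremum of $\Phi_s(\pi,\nu)$ over all $s$ and all integral
labelings. We require the following.
\begin{itemize}
\item[(G1)] Each $\Phi_s$ is affine in $\pi$. The $\Phi_s$ are uniformly bounded
and uniformly Lipschitz.
\item[(G2)] For every $\varepsilon>0$ there is an $s_0$ such that, on every
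instance, restricting to $s\le s_0$ lowers $OPT$ by at most $\varepsilon$.
\item[(G3)] On all large instances $OPT$ is at least a positive constant.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:examples}
After normalization, revenue, dissimilarity, MUB and \textsc{Max Bisection} are
cardinality goal functions. In each case an integral labeling can be efficiently
turned into a solution whose expected value is at least $\Phi_s(\pi,\nu)$.
\end{lemma}

\begin{proof}
For MUB take the single function $\Pr_{(a,b)\sim\pi}[a=b]-4|\nu(1)-\frac12|$.
For \textsc{Max Bisection} replace $a=b$ by $a\ne b$. Restoring balance by
moving random vertices from the larger side touches each edge with probability
at most $4|\nu(1)-\frac12|$.

For the HC problems, index the functions by the binary trees $\tau$ with leaf
set $[q]$, for all $q$. For revenue and dissimilarity, respectively, put
\[
\Phi_\tau(\pi,\nu)=\sum_{a,b}\pi(a,b)\big(1-\nu(\tau_{ab})\big),\qquad
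\Phi'_\tau(\pi,\nu)=\sum_{a\ne b}\pi(a,b)\,\nu(\tau_{ab}),
\]
where $\tau_{aa}=\{a\}$. Given an integral labeling, replace each leaf $a$ of
$\tau$ by any tree on the points labeled $a$. If $i,j$ have labels $a,b$, the
resulting tree has $|T_{ij}|/n\le\nu(\tau_{ab})$, with equality when $a\neq b$.
Every HC tree arises from a bijective labeling. So $OPT$ is the usual optimum
divided by $n\sum w_{ij}$. In all four cases (G1) is immediate, and (G3) follows
by taking a random solution.

It remains to prove (G2) for trees. Draw a tree $T$ in the plane and mark every
$\lceil\varepsilon n/2\rceil$-th leaf. Consider the subtree spanned by the root
and the marked leaves. Its nodes split into at most $4/\varepsilon$ vertical
paths $P$, each descending to the first node $y_P$ that is a marked leaf or a
branching node of the subtree. The \emph{bag} of $P$ is the set of leaves below
the top of $P$ but not below $y_P$. It consists of two intervals without marks,
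so it has at most $\varepsilon n$ points.

Form $\tau$ by replacing each $P$ with $y_P$ and a new parent of $y_P$, whose
other child is a new leaf representing the bag. If the least common ancestor of
$i$ and $j$ lies on $P$, then the points with labels in $\tau_{ab}$ lie in
$T_{ij}$ or in the bag of $P$. If it lies on no path, then $i$ and $j$ share a
bag. In both cases $\nu(\tau_{ab})\le|T_{ij}|/n+\varepsilon$. This proves (G2)
for revenue.

For dissimilarity, put a chain of $\lceil1/\varepsilon\rceil$ new nodes above
$y_P$, each with a new leaf, and distribute the bag among these leaves at
random. Two points get the same label with probability at most $\varepsilon$.
Otherwise $\nu(\tau_{ab})\ge|T_{ij}|/n-\varepsilon$, since $\tau_{ab}$ contains
everything below $y_P$ in the first case above, and $|T_{ij}|\le\varepsilon n$
in the second.
\end{proof}

\begin{definition}
A \emph{template} $\Theta$ on $q$ labels consists of
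\begin{itemize}
\item a finite set $I$ of vertex types, each with a probability $m_i$ and a
distribution $\mu_i\in\Delta_q$;
\item a finite multiset of edge types $e=(i,j)$, each with a probability $w_e$
and a coupling $\mu_e$ of $\mu_i$ and $\mu_j$.
\end{itemize}
All $\mu_i$ and $\mu_e$ have full support. The profile of $\Theta$ is
$(\sum_ew_e\mu_e,\sum_im_i\mu_i)$. We write $\Phi_s(\Theta)$ for the value of
$\Phi_s$ on this profile.
\end{definition}

The correlation matrix of an edge type $e=(i,j)$ is
\[
A_e(a,b)=\frac{\mu_e(a,b)-\mu_i(a)\mu_j(b)}{\sqrt{\mu_i(a)\mu_j(b)}},
\]
and it satisfies $\|A_e\|\le1$. Two jointly Gaussian standard matrices
$g,g'\in\R^{q\times d}$ are \emph{$A$-correlated} if their $d$ pairs of columns
are independent and each pair has cross-covariance $A$.

\begin{definition}
A \emph{Gaussian rounding} of $\Theta$ into $k$ labels is a family of measurable
maps $f_i:\R^{q\times d}\to\Delta_k$, $i\in I$, for some $d$. Its profile is
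\[
\Big(\sum_{e=(i,j)}w_e\,\E\,f_i(g)\otimes f_j(g'),\ \sum_im_i\,\E\,f_i(g)\Big),
\]
where $g,g'$ are $A_e$-correlated. Given a goal function, $\Rnd(\Theta)$ is the
supremum of $\Phi_s$ over all $s$ and all Gaussian roundings into $q_s$ labels.
Finally,
\[
\alpha=\inf\Big\{\frac{\Rnd(\Theta)}{\Phi_s(\Theta)}\ :\ s\ge1,\ \Theta
\text{ a template on $q_s$ labels},\ \Phi_s(\Theta)>0\Big\}.
\]
For revenue we denote this constant by $\arev$.
\end{definition}

We use the following standard facts. A function on a finite product space has an
orthogonal Efron--Stein decomposition $f=\sum_Sf_S$. Its degree is the largest
$|S|$ with $f_S\neq0$. The influence of coordinate $c$ is
$\Inf_c(f)=\sum_{S\ni c}\|f_S\|^2$, and $\Inf^{\le D}_c$ is the same sum
restricted to $|S|\le D$. The noise operator $N_\eta$ resamples each coordinate
with probability $\eta$. It multiplies $f_S$ by $(1-\eta)^{|S|}$.

\medskip\noindent\emph{Hypercontractivity} \cite[Chapter 10]{OD}. If $f$ has
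degree at most $D$, then $\|f\|_6\le C\|f\|_2$. Here $C$ depends only on $D$ and
the smallest atom of a coordinate.

\medskip\noindent\emph{Invariance principle} \cite{MOO,IM}. Fix a finite
probability space, an integer $r$, and $C,\eta,\xi>0$. There is a $\kappa>0$
such that the following holds for any number of coordinates. Let $X_1,X_2,\dots$
be independent copies of a centered random vector on this space. Let
$Z_1,Z_2,\dots$ be independent centered Gaussian vectors with the same
covariance. Let $Q_1,\dots,Q_r$ be polynomials that are affine in each $X_c$.
Suppose each has all influences at most $\kappa$, and squared norm at most
$C(1-\eta)^{2D}$ above degree $D$ for every $D\ge0$. Then
$|\E\Psi(Q(X))-\E\Psi(Q(Z))|\le\xi$ for every 1-Lipschitz $\Psi:\R^r\to\R$.

\medskip\noindent\emph{Borell's inequality} \cite{Bor}. Let $g,g'$ be standard
Gaussian vectors with cross-covariance $\rho$ times the identity, where
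$0\le\rho<1$. Let $f$ take values in $[0,1]$ and have mean $x$. Then
$\E f(g)f(g')\le\Gamma_\rho(x)$, where $\Gamma_\rho(x)$ is the value for the
indicator of a halfspace of measure $x$.

\section{Hardness of Beating Gaussian Rounding}

\begin{theorem}\label{thm:transfer}
Assume the hypothesis. For every template $\Theta$, every $k$ and every
$\varepsilon>0$, it is NP-hard to distinguish the following two cases for a
weighted graph $H$.
\begin{itemize}
\item[\textsc{Yes}:] Some labeling of $H$ has profile within $\varepsilon$ of
the profile of $\Theta$.
\item[\textsc{No}:] For every labeling of $H$ by $k$ labels, with profile
$(\pi,\nu)$, there is a random Gaussian rounding of $\Theta$ whose profile
$(\pi',\nu')$ satisfies
\[
\|\pi-\E\pi'\|+\E\|\nu-\nu'\|\le\varepsilon .
\]
\end{itemize}
\end{theorem}

The position of the second expectation is the essential point. The individual
roundings have the right cluster sizes, and not merely their average.

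The proof needs some preparation. Throughout this section, $C$ denotes constants
that may depend on $\Theta,k,\varepsilon$ but not on $\delta$ or $L$, and $o(1)$
refers to $\delta\to0$. A random assignment satisfies a $1/L$ fraction of any
game. So $L\ge1/\delta$, and $L\to\infty$.\\

\noindent\textbf{Even strings:} A string $x\in[q]^{2L}$ is \emph{even} if every
symbol occurs in it an even number of times. The indicator of this event is
\[
2^{-q}\sum_{S\subseteq[q]}\ \prod_{c=1}^{2L}(-1)^{1[x_c\in S]} .
\]
The terms $S=\emptyset$ and $S=[q]$ equal $1$. Suppose the coordinates are
independent, and all but at most one take each value with probability at least
$1/C$. Then the other terms have exponentially small expectation. The same
reasoning applies to a pair of strings $(x,x')$, viewed as a string over
$[q]^2$. Under these conditions we get
\begin{equation}\label{eq:parity}
\Pr[x\text{ is even}]=2^{1-q}+o(1),\qquad
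\Pr[x\text{ and }x'\text{ are even}]=4^{1-q}+o(1).
\end{equation}

For $y\in[q]^L$ and a 2-to-1 map $p$, write
$y\circ p=(y_{p(1)},\dots,y_{p(2L)})$. Let $\cD$ be an exchangeable distribution
on even strings. We denote by $\cD'$ the exchangeable distribution on $[q]^L$
obtained by halving the histogram. A random $p$ is called \emph{rich} if its
fibers form a uniformly random perfect matching.\\

\noindent\textbf{Defining the walk:} A state is a pair $(u,x)$, with
$u\in\mathcal U$ and $x$ even. One step from $(u,x)$ goes as follows.
\begin{enumerate}
\item Choose a random edge $(u,v,p)$ at $u$, conditioned on $x$ being constant
on the fibers of $p$. Write $x=y\circ p$.
\item Choose a random edge $(u',v,p')$ at $v$, and move to $(u',y\circ p')$.
\end{enumerate}

\begin{observation}\label{obs:walk}
Fix $u$, and draw $x$ from an exchangeable distribution $\cD$ on even strings.
Then the edge $(u,v,p)$ chosen in the step is an unconditioned random edge at
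$u$, and $y\sim\cD'$ is independent of it. Consequently, a random $u$ together
with an independent $x\sim\cD$ is stationary for the walk.
\end{observation}

To see this, compare the step with the experiment that draws the edge and
$y\sim\cD'$ independently and sets $x=y\circ p$. By richness, in both
experiments the law of the pair (string, matching) is invariant under
permutations of $[2L]$. These permutations act transitively on the compatible
pairs with a given histogram, so the two laws agree. Given this pair, both
experiments pick a random edge at $u$ with the given matching. For stationarity,
note that $(u',v,p')$ is a random edge independent of $y$, and apply richness at
$u'$.

In the next three lemmas, $\mu$ is a fixed distribution of full support on an
alphabet of size $q$, and $p$ is rich. We let $\cD$ be $\mu^{2L}$ conditioned on
being even.

\begin{lemma}\label{lem:density}
The density of $\cD'$ with respect to $\mu^L$ is at most $C$. If $y\sim\mu^L$ is
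independent of $p$, then the density $\psi$ of $y\circ p$ with respect to
$\mu^{2L}$ satisfies $\E\,\psi^{3/2}\le C$.
\end{lemma}

\begin{proof}
Let $P(h)=\binom Lh\prod_a\mu(a)^{h_a}$ be the probability of the histogram $h$
under $\mu^L$. The probability of $2h$ under $\mu^{2L}$ is $P(h)^2B(h)$, where
$B(h)=\binom{2L}{2h}/\binom Lh^2$. Use $j!=\Theta(\sqrt{j+1}\,(j/e)^j)$ and
$\prod_a\mu(a)^{h_a}\le\prod_a(h_a/L)^{h_a}$. These give
\[
B(h)=\Theta\Big(L^{-1/2}\prod_a\sqrt{h_a+1}\Big),\qquad P(h)B(h)\le C.
\]
The first density equals $P(h)B(h)/\Pr[x\text{ is even}]$, which is bounded by
\eqref{eq:parity}.

The string $y\circ p$ is exchangeable. So $\psi=1/(P(h)B(h))$ on strings with
histogram $2h$, and $\E\,\psi^{3/2}=\sum_h\sqrt{P(h)/B(h)}$. Put
$\omega(h)=1+|h-L\mu|/\sqrt L$. For each $a$ we have
$\sqrt{L/(h_a+1)}\le C\omega(h)$. Indeed, the left side is bounded if
$h_a\ge L\mu(a)/2$, and otherwise $\omega(h)\ge\mu(a)\sqrt L/2$. Hence
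$1/B(h)\le CL^{-(q-1)/2}\omega(h)^q$. By Cauchy--Schwarz,
\[
\Big(\sum_h\sqrt{P(h)/B(h)}\Big)^2\le
C\Big(\sum_hP(h)\,\omega(h)^{2q}\Big)\Big(L^{-(q-1)/2}\sum_h\omega(h)^{-q}\Big).
\]
The first factor is bounded by the usual binomial moment bounds. The second is
bounded because the histograms lie in a lattice of dimension $q-1$.
\end{proof}

\noindent The next lemma says that the strings compatible with a single matching
are a good sample of all even strings.

\begin{lemma}\label{lem:sample}
For every function $G$ from even strings to $[0,1]$,
\[
\E_p\big(\E_{y\sim\cD'}G(y\circ p)-\E_{\cD}\,G\big)^2\le CL^{-1/4}.
\]
\end{lemma}

\begin{proof}
Subtract from $G$ its mean on each histogram class. Multiply by the density of
$\cD'$ at the halved histogram, and extend by zero to all strings. The resulting
function $G_1$ is bounded by $C$ and is orthogonal in $L^2(\mu^{2L})$ to all
symmetric functions. The quantity to be bounded equals
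\[
\E_p\big(\E_{y\sim\mu^L}G_1(y\circ p)\big)^2
=\E_{x,x'\sim\mu^{2L}}\,\psi(x,x')\,G_1(x)\,G_1(x').
\]
Here $\psi$ is the density of Lemma \ref{lem:density} for the distribution
$\mu\otimes\mu$ on pairs of symbols. Replacing $\psi$ by $\psi_K=\min(\psi,K)$
changes the right side by at most $C\,\E\,\psi^{3/2}/\sqrt K\le C/\sqrt K$.

The operator with kernel $\psi_K$ is self-adjoint and commutes with the
symmetric group $S_{2L}$. The squares of its eigenvalues sum to
$\E\,\psi_K^2\le K$. Restrict it to the orthogonal complement of the symmetric
functions. Each eigenspace is then a representation of $S_{2L}$ with no trivial
component. It has no sign component either, since for $2L>q$ every string is
fixed by a transposition. All other irreducible representations have dimension
at least $2L-1$ when $L\ge3$. So every eigenvalue of the restriction is at most
$\sqrt{K/(2L-1)}$ in absolute value. Taking $K=\sqrt L$ finishes the proof.
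\end{proof}

\noindent We also need dependence on a coordinate to survive a rich projection.

\begin{lemma}\label{lem:influence}
Let $h$ be a function on $([q]^{2L},\mu^{2L})$ of degree at most $D$, all of
whose components contain the coordinate $c$. Define $h_p(y)=h(y\circ p)$ on
$([q]^L,\mu^L)$, and let $h_p^0$ be its average over $y_{p(c)}$. Then $h_p$ has
degree at most $D$, and
\[
\E_p\|h_p\|^2\le C_D\|h\|^2,\qquad \E_p\|h^0_p\|^2\le C_D\|h\|^2/L ,
\]
where $C_D$ depends only on $D$ and $\mu$.
\end{lemma}

\begin{proof}
The function $h_p$ is a sum of functions of at most $D$ coordinates, which gives
the degree bound. By H\"older's inequality, Lemma \ref{lem:density} and
hypercontractivity,
\[
\E_p\|h_p\|^2=\E\,\psi h^2\le\|\psi\|_{3/2}\|h\|_6^2\le C_D\|h\|^2.
\]
Now condition on the partner of $c$ being $c'$. The density of $y\circ p$ is
then $1[x_c=x_{c'}]/\mu(x_c)$ times the density $\psi$ for the other $2L-2$
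coordinates. This is also bounded in $L^{3/2}$. So the displayed estimate holds
conditionally, for every function of degree at most $D$. The components of $h$
that avoid $c'$ contribute nothing to $h^0_p$. Therefore
\[
\E_p\|h_p^0\|^2\le\frac{C_D}{2L-1}\sum_{c'\ne c}\ \sum_{S\ni c'}\|h_S\|^2
\le\frac{C_D\,D}{2L-1}\|h\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Put $\eta=\varepsilon/10$ and $t=\lceil\delta^{-1/9}\rceil$. Let $\cD_i$ be
$\mu_i^{2L}$ conditioned on being even. Let $\mu_e^\eta$ be obtained from
$\mu_e$ by resampling each side from its marginal, independently with
probability $\eta$.

\medskip\noindent\emph{The graph.} The vertices of $H$ are the triples
$(i,u,x)$, where $i\in I$ and $(u,x)$ is a state. A random vertex has $i\sim m$,
a random $u$, and $x\sim\cD_i$. A random edge is generated as follows.
\begin{enumerate}
\item Draw an edge type $e=(i,j)$ and a random $u$.
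\item Draw $(x,x')$ from $(\mu^\eta_e)^{2L}$, conditioned on both strings being
even.
\item Run independent $t$-step walks from $(u,x)$ and $(u,x')$. Join their
endpoints, with types $i$ and $j$ respectively.
\end{enumerate}
For fixed $\delta$, the graph has polynomial size, and its two distributions can
be computed to any constant accuracy in polynomial time.

\medskip\noindent\emph{Completeness.} Let $\lambda$ satisfy a $1-\delta$
fraction of the game. Give $(i,u,x)$ the label $x_{\lambda(u)}$. A step whose
two edges are satisfied preserves this label, because
\[
x_{\lambda(u)}=y_{\lambda(v)}=(y\circ p')_{\lambda(u')}.
\]
Each of $x$ and $x'$ is exchangeable and independent of $u$. By Observation
\ref{obs:walk}, each of the $4t$ edges used by the two walks is a random edge of
the game. So with probability at least $1-4t\delta=1-o(1)$, the endpoints
receive the labels $(x_{\lambda(u)},x'_{\lambda(u)})$. By \eqref{eq:parity},
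this pair has law within $o(1)$ of $\mu_e^\eta$. Likewise, the label of a random
vertex of type $i$ has law within $o(1)$ of $\mu_i$. The profile is therefore
within $2\eta+o(1)$ of that of $\Theta$.

\medskip\noindent\emph{Soundness.} Suppose the game has value at most $\delta$.
Let $F$ be a labeling of $H$ by $k$ labels, with profile $(\pi,\nu)$. Let
$F^r_{i,u}(x)\in\Delta_k$ be the expected value of $F(i,\cdot,\cdot)$ after $r$
steps from $(u,x)$. Define
\[
\pi_u=\sum_{e=(i,j)}w_e\,\E\,F^t_{i,u}(x)\otimes F^t_{j,u}(x'),\qquad
\nu_u=\sum_im_i\,\E_{\cD_i}F^t_{i,u},
\]
with $(x,x')$ drawn as in the definition of an edge. Then $\pi=\E_u\pi_u$. By
stationarity, $\nu=\E_u\nu_u$.

\medskip\noindent\emph{Step 1: the cluster sizes hardly depend on $u$.} Fix a
type $i$ and a label $b$. Put $a_r(u)=\E_{x\sim\cD_i}F^r_{i,u}(x)_b$. By
Observation \ref{obs:walk},
\[
a_{r+1}(u)=\E_{v\mid u}\ \E_{(u',p')\mid v}\ \E_{y\sim\cD_i'}\,
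F^r_{i,u'}(y\circ p')_b .
\]
Apply Lemma \ref{lem:sample} at each $u'$. Over a random edge $(u',v,p')$, the
innermost expectation differs from $a_r(u')$ by at most $CL^{-1/8}$ in $L^2$.
Let $M$ be the operator of the walk $u\to v\to u'$. Jensen's inequality gives
$\|a_{r+1}-Ma_r\|\le CL^{-1/8}$. Since $M$ is positive semidefinite with
spectral gap at least $\delta^{1/10}$,
\[
\|a_t-\E a_t\|\le(1-\delta^{1/10})^t+Ct\,\delta^{1/8}=o(1).
\]
Summing over $i$ and $b$, we obtain
\begin{equation}\label{eq:sizes}
\E_u\|\nu_u-\nu\|=o(1).
\end{equation}

\medskip\noindent\emph{Step 2: small influences give a Gaussian rounding.} On
$([q]^{2L},\mu_i^{2L})$ define
\[
f_{i,u}(x)=F^t_{i,u}(x)\cdot\frac{1[x\text{ is even}]}{\Pr[x\text{ is even}]} .
\]
By \eqref{eq:parity}, this function is bounded by $C$. Also by
\eqref{eq:parity}, the entries of the nonnegative vector $N_\eta f_{i,u}(x)$ sum
to $1+o(1)$, uniformly in $x$, and
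\[
\pi_u=\sum_{e=(i,j)}w_e\,\E_{(x,x')\sim\mu_e^{2L}}\,
N_\eta f_{i,u}(x)\otimes N_\eta f_{j,u}(x')+o(1),\qquad
\nu_u=\sum_im_i\,\E\,N_\eta f_{i,u}.
\]

Encode a symbol $z\sim\mu_i$ by the centered vector
$X^i(z)=\big((1[z=a]-\mu_i(a))/\sqrt{\mu_i(a)}\big)_{a\in[q]}$. Its covariance
is the orthogonal projection $\Pi_i$ onto the complement of $\sqrt{\mu_i}$.
Under $\mu_e$, the cross-covariance of $X^i$ and $X^j$ is $A_e=\Pi_iA_e\Pi_j$.
Write
\[
N_\eta f_{i,u}(x)=Q_{i,u}\big(X^i(x_1),\dots,X^i(x_{2L})\big),
\]
with $Q_{i,u}$ affine in each argument. Let $\mathrm{proj}$ be the nearest-point
projection onto $\Delta_k$, which is 1-Lipschitz. The maps
$g\mapsto\mathrm{proj}\,Q_{i,u}(\Pi_ig)$ form a Gaussian rounding of $\Theta$
with $d=2L$. Denote its profile by $(\pi'_u,\nu'_u)$.

Call $u$ \emph{bad} if some entry of some $N_\eta f_{i,u}$ has a coordinate of
influence greater than $\kappa$. Suppose $u$ is not bad. For $A_e$-correlated
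$g,g'$, the columns of $(\Pi_ig,\Pi_jg')$ have the same covariance as
$(X^i,X^j)$. Apply the invariance principle with the 2-Lipschitz test functions
$\mathrm{proj}(z)_b\,\mathrm{proj}(z')_{b'}$ and $\mathrm{proj}(z)_b$. On the
discrete side the projection moves each point by $o(1)$. Hence, for a suitable
$\kappa=\kappa(\Theta,k,\varepsilon)$, the profiles $(\pi_u,\nu_u)$ and
$(\pi'_u,\nu'_u)$ are within $\eta+o(1)$ of each other.

If $\Pr[u\text{ is bad}]\le\eta$, then this and \eqref{eq:sizes} give
\[
\|\pi-\E_u\pi'_u\|+\E_u\|\nu-\nu'_u\|\le3\eta+o(1)\le\varepsilon,
\]
as required.

\medskip\noindent\emph{Step 3: few vertices are bad.} Suppose that
$\Pr[u\text{ is bad}]>\eta$. Then one type $i$ and one label $b$ witness badness
on a set $\mathcal B\subseteq\mathcal U$ of probability at least $\eta/(k|I|)$.
Write $f_u$ for the entry $b$ of $f_{i,u}$. Choose a constant $D$ such that
$(1-\eta)^{2D}\|f_u\|^2\le\kappa/2$ for all $u$.

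Every $u\in\mathcal B$ has a coordinate $\lambda(u)$ with
$\Inf^{\le D}_{\lambda(u)}(f_u)\ge\kappa/2$. Let $h_u$ be the sum of the
components of $f_u$ of degree at most $D$ that contain $\lambda(u)$. For
$u\notin\mathcal B$, put $h_u=0$ and choose $\lambda(u)$ arbitrarily.

For $v\in\mathcal V$, let $G_v(y)$ be
$\E_{(u',p')\mid v}F^{t-1}_{i,u'}(y\circ p')_b$ multiplied by the density of
$\cD_i'$ with respect to $\mu_i^L$. Lemma \ref{lem:density} gives
$0\le G_v\le C$. By Observation \ref{obs:walk},
\[
\frac{\eta\kappa}{2k|I|}\le\E_u\|h_u\|^2=\E_u\langle f_u,h_u\rangle
=\E_u\E_{x\sim\cD_i}F^t_{i,u}(x)_b\,h_u(x)
=\E_{(u,v,p)}\big\langle G_v,(h_u)_p\big\rangle .
\]
The function $(h_u)_p-(h_u)^0_p$ has degree at most $D$, and all its components
contain $p(\lambda(u))$. By Cauchy--Schwarz and Lemma \ref{lem:influence}, the
right side is therefore at most
\[
C\Big(\E_{(u,v,p)}\Inf^{\le D}_{p(\lambda(u))}(G_v)\Big)^{1/2}+o(1).
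\]
So this expected influence is at least $1/C$. On the other hand,
$\sum_c\Inf_c^{\le D}(G_v)\le D\|G_v\|^2\le C$. We can thus choose $\lambda(v)$
at random so that it equals each $c$ with probability at least
$\Inf^{\le D}_c(G_v)/C$. The resulting assignment has expected value at least a
positive constant independent of $\delta$. For small $\delta$ this is a
contradiction.
\end{proof}

\begin{corollary}\label{cor:hard}
Assume the hypothesis. For every cardinality goal function and every
$\alpha'>\alpha$, it is NP-hard to approximate $OPT$ within a factor of
$\alpha'$.
\end{corollary}

\begin{proof}
Choose $s$ and $\Theta$ with $\Phi_s(\Theta)>0$ and
$\Rnd(\Theta)<\alpha'\,\Phi_s(\Theta)$. Given a small $\varepsilon$, take
$s_0\ge s$ as in (G2). Apply the reduction of Theorem \ref{thm:transfer}, with
$\delta$ small enough for each $k\in\{q_1,\dots,q_{s_0}\}$. This is possible
because the graph $H$ does not depend on $k$. Then apply Observation
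\ref{obs:blow}.

In the \textsc{Yes} case, $OPT\ge\Phi_s(\Theta)-O(\varepsilon)$. In the
\textsc{No} case, (G1) shows that for every $r\le s_0$ and every labeling,
\[
\Phi_r(\pi,\nu)\le\E\,\Phi_r(\pi',\nu)+O(\varepsilon)
\le\E\,\Phi_r(\pi',\nu')+O(\varepsilon)\le\Rnd(\Theta)+O(\varepsilon).
\]
So $OPT\le\Rnd(\Theta)+O(\varepsilon)$ by (G2). For small $\varepsilon$ the
ratio between the two cases is below $\alpha'$.
\end{proof}

One template is of particular interest. Let $\Theta_{q,\rho}$ have one vertex
type, with the uniform distribution on $[q]$, and one edge type. The two labels
of the edge are identical with probability $\rho$ and independent otherwise. The
correlation matrix is $\rho$ times an orthogonal projection. Average out the
Gaussian directions in its kernel and apply Borell's inequality. This shows that
every Gaussian rounding of $\Theta_{q,\rho}$ satisfies
\begin{equation}\label{eq:borell}
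\pi(S\times S)\le\Gamma_\rho(\nu(S))\qquad\text{for every set $S$ of labels.}
\end{equation}

\begin{corollary}\label{cor:sse}
Assume the hypothesis. For every $\beta\in(0,\frac12)$ there is a $q$ for which
it is NP-hard to distinguish the following cases for an edge-weighted graph:
some set of volume in $[\frac1{2q},\frac2q]$ has expansion at most $\beta$, or
all such sets have expansion at least $1-\beta$.
\end{corollary}

\begin{proof}
Put $\rho=1-\beta/2$. Since $\Gamma_\rho(x)=o(x)$ as $x\to0$, we can choose $q$
so that $\Gamma_\rho(x)\le\beta x/2$ for $x\le2/q$. Apply Theorem
\ref{thm:transfer} and Observation \ref{obs:blow} to $\Theta_{q,\rho}$, with
$k=2$ and $\varepsilon\ll\beta/q$. In the \textsc{Yes} case any label class is a
suitable set. In the \textsc{No} case, note that both marginals of $\pi'$ equal
$\nu'$, and that $\Gamma_\rho$ is 2-Lipschitz. By \eqref{eq:borell}, a set of
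volume $x$ then spans at most $\Gamma_\rho(x)+O(\varepsilon)\le\beta x$ of the
edge weight.
\end{proof}

\section{An Optimal Approximation for the Revenue Goal Function}

The algorithm has three steps. It computes local distributions under which most
pairs of vertices are nearly independent. It summarizes them by a template from
a fixed finite list. It then applies a nearly optimal Gaussian rounding of that
template. The list and the roundings do not depend on the input.

\begin{theorem}\label{thm:alg}
For every cardinality goal function and every $\varepsilon>0$, there is a
randomized polynomial time algorithm with expected value at least
$(\alpha-\varepsilon)OPT$.
\end{theorem}

\begin{proof}
Small instances are solved by brute force. By (G3) it then suffices to reach
$\alpha\,OPT-O(\varepsilon)$ for small $\varepsilon$. Take $s_0$ from (G2), and
let $k=\max_{s\le s_0}q_s$.

We first note that $\Rnd(\Theta)$ is always attained, up to $O(\varepsilon)$, by
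step functions and an index $s\le s_0$. Indeed, take a nearly optimal rounding
and approximate it in $L^1$ by maps that are constant on the cells of a finite
rational grid. The pairs (type, cell) form a weighted graph whose labelings are
Gaussian roundings. Apply Observation \ref{obs:blow}, then (G2), and then the
converse direction of Observation \ref{obs:blow}.

\medskip\noindent\emph{Step 1: local distributions.} Enumerate $s\le s_0$ and
the vector $\nu$ of label frequencies, and put $q=q_s$. Maximize the affine
function $\Phi_s(\cdot,\nu)$ over level $t+2$ of the Lasserre relaxation, with
the frequencies constrained to equal $\nu$. For the right guess the value is at
least $OPT-\varepsilon$.

Conditioning on the labels of some vertices preserves the constraints, and
preserves the value in expectation. By \cite{BRS,RT}, there is a $t'\le t$ for
which conditioning on $t'$ random vertices leaves expected mutual information
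$O(\log q/t)$ between the labels of two random vertices. The conditioned value
is at least $OPT-2\varepsilon$ with probability $\Omega(\varepsilon)$. So for
any $\zeta>0$ and a large enough constant $t$, Markov's inequality gives a
conditioning that has this value and average mutual information at most $\zeta$.
We find it by enumeration.

Let $\mu_i$ and $\mu_{ij}$ be the resulting distributions of labels. The block
matrix with blocks $\Sigma_{ij}=\mu_{ij}-\mu_i\otimes\mu_j$ is positive
semidefinite. By Pinsker's inequality, $\E_{i,j}\|\Sigma_{ij}\|\le\sqrt{2\zeta}$
for uniformly random vertices $i,j$.

Now replace each label, independently with probability $\varepsilon$, by a
uniform one. This gives distributions $\tilde\mu_i$ and $\tilde\mu_{ij}$, with
entries at least $\varepsilon/q$ and $(\varepsilon/q)^2$ respectively. The
profile moves by at most $3\varepsilon$. With $D_i=\mathrm{diag}(\tilde\mu_i)$,
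put
\[
\tilde A_{ij}=(1-\varepsilon)^2D_i^{-1/2}\,\Sigma_{ij}\,D_j^{-1/2}.
\]
For $i\ne j$ this is the correlation matrix of $\tilde\mu_{ij}$. These blocks
form a positive semidefinite matrix. Moreover
$\|\tilde A_{ii}\|\le1-\varepsilon$, because
$(1-\varepsilon)\Sigma_{ii}\preceq D_i$. Hence $\|\tilde A_{ij}\|\le
1-\varepsilon$ for all $i,j$. Raising the diagonal blocks to the identity keeps
the matrix positive semidefinite. So for any $d$ we can sample standard Gaussian
matrices $g_1,\dots,g_n\in\R^{q\times d}$ such that $g_i$ and $g_j$ are
$\tilde A_{ij}$-correlated for all $i\neq j$.

\medskip\noindent\emph{Step 2: a template.} Move each $\tilde\mu_i$ to a nearby
point $\hat\mu_i$ of a fixed fine net. For each edge, the matrix
\[
\tilde\mu_{ij}-\tilde\mu_i\otimes\tilde\mu_j+\hat\mu_i\otimes\hat\mu_j
\]
is a coupling of $\hat\mu_i$ and $\hat\mu_j$ with entries at least
$\frac12(\varepsilon/q)^2$. Move it to a nearby point of a fixed finite net of
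such couplings. The net points serve as vertex types and edge types. Finally,
move the vectors of their frequencies to a finite $\varepsilon$-net.

The result is a template $\Theta$ from a finite list that depends only on
$\varepsilon$. If the nets are fine enough, then
$\Phi_s(\Theta)\ge OPT-O(\varepsilon)$, and
$\|A_e-\tilde A_{ij}\|\le\varepsilon^2/k^2$ for every edge $(i,j)$ of type $e$.

\medskip\noindent\emph{Step 3: rounding.} For each template in the list, fix in
advance an index $r\le s_0$ and a step-function rounding whose $\Phi_r$-value is
at least $\Rnd(\Theta)-O(\varepsilon)$. For our template this is at least
$\alpha\,OPT-O(\varepsilon)$, by the definition of $\alpha$. Each vertex $i$
evaluates the map of its type at $g_i$, and independently draws its label from
the result. Let $(\pi^*,\nu^*)$ be the profile of this integral labeling.

The correlation operator of a matrix $A$ acts on Hermite polynomials of degree
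$\ell$ as the $\ell$-th tensor power of $A\otimes I_d$. We use this twice.

First, the indicators that $i$ and $j$ receive a given label have covariance at
most $\|\tilde A_{ij}\|$. So each entry of $\nu^*$ has variance at most
$1/n+(q/\varepsilon)\sqrt{2\zeta}$. For small $\zeta$ and large $n$, this gives
$\E\|\nu^*-\E\nu^*\|\le\varepsilon$.

Second, $A_e$ and $\tilde A_{ij}$ both have norm at most $1-\varepsilon/2$. So
their correlation operators differ in norm by at most
\[
\sup_\ell\ \ell\,(1-\varepsilon/2)^{\ell-1}\|A_e-\tilde A_{ij}\|
\le2\varepsilon/k^2 .
\]
It follows that $(\E\pi^*,\E\nu^*)$ is within $O(\varepsilon)$ of the profile of
the rounding. By (G1),
\[
\E\,\Phi_r(\pi^*,\nu^*)\ge\Phi_r(\E\pi^*,\E\nu^*)-O(\varepsilon)
\ge\alpha\,OPT-O(\varepsilon).\qedhere
\]
\end{proof}

\noindent We can now state the result for revenue.

\begin{theorem}\label{thm:rev}
For every $\varepsilon>0$, the revenue problem has a randomized polynomial time
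$(\arev-\varepsilon)$ approximation. Under the hypothesis, approximating it
within $\arev+\varepsilon$ is NP-hard. Moreover, $\arev<0.83$.
\end{theorem}

\begin{proof}
The first two claims follow from Lemma \ref{lem:examples}, Theorem
\ref{thm:alg} and Corollary \ref{cor:hard}. For the third, we use the identity
\[
\Phi_\tau(\pi,\nu)=\sum_S\pi(S\times S)\,\nu(S'),
\]
where $S$ ranges over the clusters of $\tau$ other than the root, and $S'$ is
the sibling of $S$. Take the template $\Theta_{q,\rho}$ with $\rho=0.57$ and $q$
a power of two. For the complete binary tree $\tau$,
\[
\Phi_\tau(\Theta_{q,\rho})=\rho\Big(1-\frac1q\Big)
+\frac{1-\rho}3\Big(1-\frac1{q^2}\Big)\longrightarrow\frac{1+2\rho}3
\qquad(q\to\infty).
\]

Next we bound $\Gamma_\rho$. Let $z$ be the $x$-quantile of the standard normal
distribution. P\'olya's inequality \cite{Pol} states that
$e^{-2z^2/\pi}\le4x(1-x)$. The derivative of $\Gamma_\rho(x)$ in $\rho$ is the
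bivariate normal density at $(z,z)$. Since $1+\rho\le\pi/2$, we get
\[
\Gamma_\rho(x)=x^2+\int_0^\rho\frac{e^{-z^2/(1+r)}}{2\pi\sqrt{1-r^2}}\,dr
\le x^2+c\,x(1-x),\qquad c=\frac2\pi\arcsin\rho<0.3865 .
\]

Consider any Gaussian rounding and any tree on its labels. By
\eqref{eq:borell}, two siblings of masses $x$ and $y$ contribute at most
\[
2c\,xy+(1-c)\,xy(x+y)
=c\big((x+y)^2-x^2-y^2\big)+\frac{1-c}3\big((x+y)^3-x^3-y^3\big).
\]
Summed over the tree, this telescopes to at most $c+(1-c)/3$. Therefore
\[
\arev\le\frac{1+2c}{1+2\rho}<\frac{1.773}{2.14}<0.83.\qedhere
\]
\end{proof}

\begin{remark}
If the hypothesis holds and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, then the
algorithm of \cite{AAV} forces $\arev\ge0.585$. Under the same assumptions, every
further improvement of the ratio, by any method, is matched up to $\varepsilon$
by Theorem \ref{thm:alg}.
\end{remark}

\end{document}
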